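# Monotone symmetric majority rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubboloni and Gori determined when a strict social ranking can be anonymous within subcommittees, neutral within subclasses, reversal symmetric, and consistent with the minimal majority principle. We prove that, under exactly the same conditions, the rule can also be monotone, extend the whole Schulze relation, and be computable in polynomial time. This follows from a theorem with no arithmetic hypothesis: for every symmetry group there is a monotone rule extending the Schulze relation whose only ties are those forced by symmetry alone. We also show that this majority principle is maximal among threshold principles, and we find the strictly stronger arithmetic condition required by Kemeny's rule and by ranked pairs.

## 1. Definitions

There are $h\ge2$ voters and a set $N$ of $n\ge2$ alternatives. A *profile* $p\in\mathcal P$ is a list of $h$ linear orders on $N$. A *rule* $F$ assigns a weak order $F(p)$ to each profile. It is *resolute* if $F(p)$ is always linear. The rules of the source paper [1] are our resolute rules.

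**Symmetry.** Let $G=S_h\times S_n\times\{\pm1\}$. An element $g=(\varphi,\psi,\varepsilon)$ acts on an order by renaming each $x$ as $\psi x$ and, if $\varepsilon=-1$, reversing the order. It acts on profiles by $(gp)_{\varphi(i)}=gp_i$. For $U\le G$, a rule is *$U$-symmetric* if $F(gp)=gF(p)$ for all $g\in U$ and all $p$.

Partition the voters into subcommittees $B_j$ and the alternatives into subclasses $C_k$. Let $V(B)$ and $W(C)$ be the groups of permutations preserving each block. A *partition group* is a group $V(B)\times W(C)\times R$ with $R=\{1\}$ or $R=\{\pm1\}$.

**Majority.** Let $a_p(x,y)$ be the number of voters who prefer $x$ to $y$. For an integer $1\le\nu\le h$, let $D_\nu(p)$ be the digraph whose arcs are the pairs $(x,y)$ with $a_p(x,y)\ge\nu$.

- The *minimal majority principle* of [1] says: if $\nu>h/2$ and $D_\nu(p)$ is acyclic, then $x\succ_{F(p)}y$ for each of its arcs $(x,y)$.
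- The *path principle* says: for every $\nu$, if $x$ reaches $y$ in $D_\nu(p)$ and $y$ does not reach $x$, then $x\succ_{F(p)}y$. Equivalently, $F(p)$ extends Schulze's relation [10].

The path principle implies the minimal majority principle, and it is strictly stronger. For example, take four ballots $xyz$, four $yzx$ and three $zxy$. Insert $w$ at the top of six ballots and at the bottom of the other five. Minimal majority requires only $y\succ z$, so it allows the Condorcet winner $w$ to be last. The path principle puts $w$ first.

**Monotonicity.** Call $p'$ an *$x$-improvement* of $p$ if

- $a_{p'}(u,v)=a_p(u,v)$ for all $u,v\ne x$, and
- $a_{p'}(x,z)\ge a_p(x,z)$ for all $z\ne x$, with at least one strict inequality.

This holds, in particular, when some voters move $x$ up and nothing else changes. A rule is *positively responsive* if, for every such $p,p'$ and every $y\ne x$,
$$x\succeq_{F(p)}y\quad\Longrightarrow\quad x\succ_{F(p')}y .$$
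This implies monotonicity of the whole ranking, that is, Arrow's positive association condition.

## 2. Previous results and new results

### Previous results

**Theorem BG** ([1], Theorems 7, 11, 14 and 15). *For $U\le G$, a resolute $U$-symmetric minimal majority rule exists if and only if a resolute $U$-symmetric rule exists. These groups $U$ are exactly the ones called regular in [1]. Put $d=\gcd_j|B_j|$ and $c=\max_k|C_k|$. A partition group is regular if and only if*
$$\gcd(d,c!)=1\ \text{ when }R=\{1\},\qquad \gcd(d,2\cdot c!)=1\ \text{ when }R=\{\pm1\}.\tag{1}$$

The partition case is Theorem A of [1]. The strongest related results I know are the following. This account is from memory, since I could not search the literature.

- Bubboloni and Gori [2, 3] developed a general theory of symmetric resolute refinements, including symmetric linear extensions of acyclic relations. I therefore regard symmetry together with the path principle, *without monotonicity*, as essentially known. Their method makes independent choices on different orbits of profiles, so it does not control monotonicity.
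- Ozkes and Sanver [9] and Doğan and Giritligil [5] studied anonymous and neutral tie-breaking. The latter also considered monotonicity of the winner.
- Xia [11] constructed tie-breaking that preserves anonymity and neutrality at every profile where this is possible. It runs in polynomial time for linear ballots.
- Schulze [10] proved symmetry and monotonicity properties of his relation, which is in general only a partial order. Camps, Mora and Saumell [4] derived from path strengths a rating with a non-strict monotonicity property.

It is folklore that a positively responsive rule, such as Borda's, stays monotone under arbitrary tie-breaking. However, Borda's rule violates minimal majority. Our main construction is a positively responsive, fully symmetric score that obeys the path principle.

### New results

**Theorem 1.** *For all $h,n\ge2$ there are rules $F_U$, one for each subgroup $U\le G$, with the following properties.*

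- **(a)** *$F_U$ is $U$-symmetric.*
- **(b)** *$F_U$ obeys the path principle.*
- **(c)** *$F_U$ is positively responsive.*
- **(d)** *If $F_U$ ties $x$ and $y$ at $p$, then every $U$-symmetric rule ties them at $p$.*
- **(e)** *Every strict comparison in $F_G(p)$ also holds in $F_U(p)$.*
- **(f)** *For partition groups, $F_U(p)$ is computable from $p,B,C,R$ in time polynomial in $h$ and $n$.*

**Corollary 2 (strengthening of Theorem A).** *A resolute, $U$-symmetric, positively responsive rule obeying the path principle exists if and only if $U$ is regular. For partition groups this is condition (1), and the rule can be computed in polynomial time.*

*Moreover, the same rule satisfies the full symmetry condition "$F(gp)=gF(p)$ for all $g\in G$" at every profile $p$ at which any resolute rule does.*

To my knowledge, the monotonicity conclusion is new even for $U=G$ and even with minimal majority in place of the path principle.

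The next theorem shows that, for large $h$, no further comparison determined by a single majority digraph can be added to the path principle.

**Theorem 3.** *Let $h\ge4n^2$ and let $F$ obey the path principle. Let $D$ be an asymmetric digraph on $N$ and let $x\neq y$. Unless $x$ reaches $y$ and $y$ does not reach $x$ in $D$, there are $p$ and $\nu>h/2$ with $D_\nu(p)=D$ and $y\succ_{F(p)}x$.*

Two other classical majority methods cannot replace Schulze's in Corollary 2. Write $m(x,y)=a_p(x,y)-a_p(y,x)$ for the margin.

- A *Kemeny ranking* is a linear order maximizing $\sum_{x\succ y}m(x,y)$.
- A *ranked-pairs ranking* (Tideman) is obtained by listing all ordered pairs by nonincreasing margin, with ties in any order, and accepting each arc unless it closes a cycle with those already accepted.

**Theorem 4.** *Let $n\ge4$, $h\ge8$, $\sum_j\lfloor |B_j|/2\rfloor\ge2$, and $U=V(B)\times W(C)\times\{\pm1\}$. A resolute $U$-symmetric rule that always selects a Kemeny ranking exists if and only if (1) holds and at least two subclasses have odd size. The same holds for ranked pairs.*

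The proofs use only two external results: Theorem BG and the polynomial solvability of convex quadratic programming, stated in Section 5.

## 3. A responsive score that obeys the path principle

Put $L=2n^4$ and $t_+=\max(t,0)$. For $s\in\mathbb R^N$ define
$$E_p(s)=\frac12\sum_{x\ne y}\ \sum_{j=0}^{2a_p(x,y)}\bigl(1-L^j(s_x-s_y)\bigr)_+^2,\tag{2}$$
where the outer sum is over ordered pairs.

Each additional supporter of $x$ against $y$ adds two penalty terms. The even-indexed term will prevent $x$ from falling far below $y$. The odd-indexed term will put $x$ above $y$ by a much larger amount, unless a cycle prevents this.

The function $E_p$ is convex, continuously differentiable, and unchanged when a constant is added to all coordinates. With $t=s_x-s_y$, the two terms with $j=0$ belonging to $\{x,y\}$ sum to
$$\tfrac12\bigl[(1-t)_+^2+(1+t)_+^2\bigr].$$
This is strictly convex in $t$ and is at least $t^2/2$. Hence $E_p$ is strictly convex and coercive on the hyperplane $\sum_xs_x=0$. Let $s(p)$ be its unique minimizer there. It is also a global minimizer on $\mathbb R^N$.

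**Lemma 5 (symmetry).** *For $g=(\varphi,\psi,\varepsilon)\in G$ we have $s_{\psi x}(gp)=\varepsilon s_x(p)$.*

*Proof.* Define $(gs)_{\psi x}=\varepsilon s_x$. The terms of $E_p(s)$ indexed by $(x,y)$ equal the terms of $E_{gp}(gs)$ indexed by $(\psi x,\psi y)$ if $\varepsilon=1$, and by $(\psi y,\psi x)$ if $\varepsilon=-1$. Thus $E_{gp}(gs)=E_p(s)$. Uniqueness of the minimizer gives the claim. ∎

For $0\le a\le h$ and $s=s(p)$, put
$$f_a(t)=\sum_{j=0}^{2a}L^j(1-L^jt)_+,\qquad J(x,y)=f_{a_p(x,y)}(s_x-s_y)\ge0 .$$
The gradient of $E_p$ vanishes at $s$, which means that
$$\sum_{y\ne x}J(x,y)=\sum_{y\ne x}J(y,x)\qquad\text{for every }x.\tag{3}$$
Summing (3) over a set $A$ shows that the total of $J$ over pairs entering $A$ equals its total over pairs leaving $A$. At most $n^2/4$ pairs leave $A$. Therefore
$$J(x,y)\le\frac{n^2}{4}\max_{u\in A,\ v\notin A}J(u,v)\qquad\text{whenever }x\notin A,\ y\in A.\tag{4}$$

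**Lemma 6.** *Let $x\neq y$ and $a=a_p(x,y)$. Then*
$$s_x-s_y\ge-n^2L^{-2a}\qquad\text{and}\qquad J(x,y)\le4n^2L^{2a}.$$

*Proof.* For $t>0$, only indices with $L^j<1/t$ contribute to $f_b(t)$, and each contributes at most $L^j$. Summing the geometric series gives $f_b(t)\le2/t$ for every $b$.

The first inequality is trivial unless $\Delta=s_y-s_x>0$. In that case two consecutive score values in $[s_x,s_y]$ differ by at least $\Delta/n$. Let $A$ consist of the alternatives whose score is at least the larger of these two values. Then $y\in A$ and $x\notin A$. For $u\in A$ and $v\notin A$ we have $s_u-s_v\ge\Delta/n$, so $J(u,v)\le2n/\Delta$.

Using the term $j=2a$ of $J(x,y)$ and then (4), we get
$$L^{4a}\Delta\le J(x,y)\le\frac{n^3}{2\Delta}.$$
Hence $\Delta\le n^2L^{-2a}$, which is the first inequality. It implies
$$J(x,y)\le\sum_{j=0}^{2a}L^j(1+n^2L^{j-2a})\le2(1+n^2)L^{2a}\le4n^2L^{2a}.\qquad∎$$

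**Lemma 7 (path principle).** *If $x$ reaches $y$ in $D_\nu(p)$ and $y$ does not reach $x$, then $s_x>s_y$.*

*Proof.* First let $(u,v)$ be an arc of $D_\nu(p)$ lying on no directed cycle. Let $A$ be the set of vertices reachable from $v$, including $v$. Then $u\notin A$, and every pair leaving $A$ has at most $\nu-1$ supporters. By (4) and Lemma 6,
$$J(u,v)\le n^4L^{2\nu-2}=\tfrac12L^{2\nu-1}.$$
On the other hand, the term $j=2\nu-1$ gives
$$J(u,v)\ge L^{2\nu-1}\bigl(1-L^{2\nu-1}(s_u-s_v)\bigr).$$
Consequently
$$s_u-s_v\ge\tfrac12L^{1-2\nu}=n^4L^{-2\nu}.\tag{5}$$

Now take a simple path from $x$ to $y$ in $D_\nu(p)$. At least one of its arcs lies on no cycle, since otherwise $y$ would reach $x$. That arc satisfies (5). Each of the fewer than $n$ other arcs $(u,v)$ satisfies $s_u-s_v\ge-n^2L^{-2\nu}$ by Lemma 6. Summing along the path gives
$$s_x-s_y\ge(n^4-n^3)L^{-2\nu}>0.\qquad∎$$

The next proof is a maximum-principle argument of the kind used for Zermelo's and other paired-comparison ratings; see [6].

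**Lemma 8 (responsiveness).** *If $p'$ is an $x$-improvement of $p$, then for every $y\ne x$,*
$$s_x(p')-s_y(p')>s_x(p)-s_y(p).$$

*Proof.* Put $K_a(t)=f_a(t)-f_{h-a}(-t)$.

This function is strictly decreasing in $t$. Indeed, its terms with $j=0$ give the strictly decreasing function $(1-t)_+-(1+t)_+$, and its other terms are nonincreasing.

It is also strictly increasing in $a$. For $a<h$,
$$K_{a+1}(t)-K_a(t)=[f_{a+1}(t)-f_a(t)]+[f_{h-a}(-t)-f_{h-a-1}(-t)].$$
Both brackets are nonnegative. The first is positive if $t\le0$, and the second is positive if $t\ge0$.

Write $s=s(p)$, $s'=s(p')$ and $\delta=s'-s$. Suppose that $\delta$ attains its maximum at some $y\ne x$. For every $z\ne y$ we then have $s'_y-s'_z\ge s_y-s_z$. We also have $a_{p'}(y,z)\le a_p(y,z)$. Hence
$$K_{a_{p'}(y,z)}(s'_y-s'_z)\le K_{a_p(y,z)}(s_y-s_z).$$
By (3), each side sums to zero over $z\neq y$, so equality holds for every $z$. The two strict monotonicity properties force $\delta_z=\delta_y$ and $a_{p'}(y,z)=a_p(y,z)$ for all $z\ne y$.

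Thus $\delta$ is constant, and the same argument applies to *every* $y\ne x$. It gives $a_{p'}(y,x)=a_p(y,x)$ for all $y\ne x$, contrary to the definition of an improvement. So $x$ is the unique maximizer of $\delta$, which is the claim. ∎

## 4. Removing every avoidable tie

The group $G$ acts on $\mathcal P\times N$ by $g(p,x)=(gp,\psi x)$. Call $\sigma:\mathcal P\times N\to\mathbb R$ a *$U$-score* if
$$\sigma(g\omega)=\varepsilon\,\sigma(\omega)\qquad\text{for all }g=(\varphi,\psi,\varepsilon)\in U\text{ and }\omega\in\mathcal P\times N.$$

**Lemma 9.** *There is a $U$-score $\tau_U$ such that $\tau_U(\omega)=\tau_U(\omega')$ implies $\sigma(\omega)=\sigma(\omega')$ for every $U$-score $\sigma$.*

*Proof.* Let $U^+$ be the subgroup of $U$ on which $\varepsilon=1$. Label the $U^+$-orbits of $\mathcal P\times N$ by distinct positive integers, and let $\ell(\omega)$ be the label of the orbit of $\omega$. If $U=U^+$, take $\tau_U=\ell$.

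Otherwise fix $r\in U\setminus U^+$ and put $\ell^*(\omega)=\ell(r\omega)$. Since $U^+$ is normal in $U$, the level sets of $\ell^*$ are also exactly the $U^+$-orbits. For $g\in U\setminus U^+$, both $gr^{-1}$ and $rg$ lie in $U^+$. Hence $\ell(g\omega)=\ell^*(\omega)$ and $\ell^*(g\omega)=\ell(\omega)$. It follows that
$$\tau_U(\omega)=\begin{cases}\ell(\omega)&\text{if }\ell(\omega)>\ell^*(\omega),\\ 0&\text{if }\ell(\omega)=\ell^*(\omega),\\-\ell^*(\omega)&\text{if }\ell(\omega)<\ell^*(\omega)\end{cases}$$
is a $U$-score.

Two points with the same nonzero value lie in the same $U^+$-orbit, so every $U$-score agrees on them. If $\tau_U(\omega)=0$, then $\omega$ and $r\omega$ lie in the same $U^+$-orbit. Every $U$-score then satisfies $\sigma(\omega)=\sigma(r\omega)=-\sigma(\omega)$, and so vanishes at $\omega$. ∎

**The rule.** Let $F_U(p)$ rank the alternatives in decreasing lexicographic order of the triples
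$$\bigl(s_x(p),\ \tau_G(p,x),\ \tau_U(p,x)\bigr).$$

**Proof of Theorem 1(a)–(e).** All three coordinates are $U$-scores, by Lemmas 5 and 9. Negating triples reverses their lexicographic order. This proves (a).

Lemma 7 gives (b).

If $x\succeq_{F_U(p)}y$ with $y\neq x$, then $s_x(p)\ge s_y(p)$. After an $x$-improvement, Lemma 8 gives $s_x(p')>s_y(p')$. This proves (c).

For (d), let $F$ be any $U$-symmetric rule. Then
$$\sigma(p,x)=|\{z:x\succ_{F(p)}z\}|-|\{z:z\succ_{F(p)}x\}|$$
is a $U$-score, and $\sigma(p,x)=\sigma(p,y)$ holds exactly when $F(p)$ ties $x$ and $y$. A tie in $F_U(p)$ gives $\tau_U(p,x)=\tau_U(p,y)$. By Lemma 9, it is also a tie in $F(p)$.

Finally, $F_G$ is the lexicographic order of the first two coordinates, which gives (e). ∎

## 5. Polynomial-time computation

**Proof of Theorem 1(f).** We use the theorem of Kozlov, Tarasov and Khachiyan [7]: if a convex quadratic function with rational coefficients attains its minimum on a rational polyhedron, then an exact rational minimizer can be found in time polynomial in the binary input length.

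Introduce a variable $\xi_{xyj}$ for each term of (2). Minimize $\sum\xi_{xyj}^2$ subject to
$$\xi_{xyj}\ge0,\qquad \xi_{xyj}\ge1-L^j(s_x-s_y),\qquad \sum_xs_x=0 .$$
There are $O(n^2h)$ variables and constraints, and the coefficients have $O(h\log n)$ bits. The $s$-part of any minimizer is $s(p)$. So $s(p)$ can be computed exactly in polynomial time.

It remains to give a polynomial-time orbit labelling $\ell$ for $U^+=V(B)\times W(C)\times\{1\}$. This yields $\tau_U$, using $r=(\mathrm{id},\mathrm{id},-1)$ when needed. It also yields $\tau_G$, since $G$ is a partition group. We relabel the alternatives according to one ballot, an idea also used by Xia [11].

Regard each ballot as a bijection from ranks to alternatives. Given $(p,x)$ and a voter $i$, form the record consisting of:

1. the rank $p_i^{-1}(x)$;
2. for each rank $t$, the index of the subclass containing $p_i(t)$;
3. for each $j$, the sorted list, with repetitions, of the permutations $p_i^{-1}p_k$ for $k\in B_j$.

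Encode records injectively as positive integers of polynomial length. Let $\ell(p,x)$ be the least of the $h$ codes.

An element of $U^+$ only permutes the $h$ records, so $\ell$ is constant on orbits. Conversely, suppose that record $i$ of $(p,x)$ equals record $i'$ of $(p',x')$. Put $\psi=p'_{i'}p_i^{-1}$. Item 1 gives $\psi x=x'$, and item 2 gives $\psi\in W(C)$. Item 3 gives $\varphi\in V(B)$ such that
$$(p'_{i'})^{-1}p'_{\varphi(k)}=p_i^{-1}p_k\qquad\text{for all }k.$$
This says $p'_{\varphi(k)}=\psi p_k$, so $(p',x')=(\varphi,\psi,1)(p,x)$. Distinct orbits therefore have distinct labels. ∎

**Proof of Corollary 2.** Necessity follows from Theorem BG. If $U$ is regular, some $U$-symmetric rule has no ties. By (d), $F_U$ is then resolute, and (a), (b), (c) and (f) give the required properties.

For the last assertion, fix $p$ and suppose that a resolute rule $T$ satisfies $T(gp)=gT(p)$ for all $g\in G$. The rule equal to $T$ on the orbit $Gp$, and to total indifference elsewhere, is $G$-symmetric. By (d), $F_G$ has no ties on $Gp$. By (e), $F_U$ agrees on $Gp$ with the $G$-symmetric rule $F_G$. ∎

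## 6. Limits on the majority principle

### Proof of Theorem 3

We use McGarvey's construction [8]. The two ballots $uvz_1\cdots z_{n-2}$ and $z_{n-2}\cdots z_1uv$ agree on $u\succ v$ and disagree on every other pair.

Let $k=\lfloor h/2\rfloor$. Given an asymmetric digraph with arc weights $w(u,v)\in\{2,4\}$, take $w(u,v)$ such pairs of ballots for each arc. This uses at most $2n(n-1)\le k$ pairs. Complete to $k$ pairs using mutually reversed ballots, and add one arbitrary ballot if $h$ is odd.

An arc of weight $w$ now has $k+w$ or $k+w+1$ supporters. Every other ordered pair has at most $k+1$. So $D_{k+2}(p)$ is the given digraph, and $D_{k+4}(p)$ consists of its arcs of weight 4. Both thresholds lie in $(h/2,h]$.

*Case 1: $y$ reaches $x$ in $D$.* Give weight 4 to the arcs of a simple path from $y$ to $x$, and weight 2 to the rest of $D$. Then $D_{k+2}(p)=D$, and the path principle at threshold $k+4$ forces $y\succ x$.

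*Case 2: neither vertex reaches the other.* Give weight 4 to all arcs of $D$, and add the arc $(y,x)$ with weight 2. Then $D_{k+4}(p)=D$. In $D_{k+2}(p)$ the vertex $x$ still does not reach $y$, so the path principle forces $y\succ x$. ∎

### Proof of Theorem 4

**Sufficiency.** By (1) there is a resolute $U$-symmetric rule $T$. If $g=(\varphi,\psi,\varepsilon)\in U$ fixes a profile $p$, then it fixes the linear order $T(p)$.

If $\varepsilon=-1$, then $\psi$ exchanges the alternatives in opposite positions of $T(p)$. It is thus an involution with at most one fixed point. This is impossible, because an involution in $W(C)$ has a fixed point in each subclass of odd size. Hence $\varepsilon=1$, and then $\psi=\mathrm{id}$.

So stabilizers of profiles act trivially on orders. Choose a Kemeny ranking $q$ at one profile $p$ of each $U$-orbit, and put $F(gp)=gq$ for $g\in U$. This is well defined and $U$-symmetric. It always selects a Kemeny ranking, since that notion is preserved by renaming and reversal. The same argument applies to ranked pairs.

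**Necessity.** Condition (1) is necessary by Theorem BG. Suppose that at most one subclass has odd size. Then $W(C)$ contains an involution $\psi:u\mapsto\bar u$ with at most one fixed point. Call that point $o$ if it exists.

Write the 2-cycles of $\psi$ as $\{x,\bar x\}$, $\{y,\bar y\}$ and $\{z_i,\bar z_i\}$ for $1\le i\le l$, where $l\ge0$. The *core* consists of $x,\bar x,y,\bar y$, together with $o$ if present. Consider
$$Q_1=x\bar xy\bar y,\quad Q_2=y\bar yx\bar x,\quad Q_3=\bar xy\bar yx,\quad Q_4=\bar yx\bar xy,\quad Q_5=xy\bar y\bar x .$$
Extend each word to a ballot by putting $o$ in the middle, $z_1\cdots z_l$ at the top, and $\bar z_l\cdots\bar z_1$ at the bottom. Let $q^*$ denote the reverse of $\psi q$. The operation $*$ exchanges $Q_1$ and $Q_2$. It fixes $Q_3$, $Q_4$, $Q_5$ and the reverse of $Q_5$.

Let $e\in\{0,1\}$ be the parity of $h$. Build a profile $p$ as follows.

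- Choose two disjoint pairs of voters, each within a subcommittee. Give each pair the ballots $Q_1$ and $Q_2$.
- Add $1+e$ copies each of $Q_3$ and $Q_4$, and $e$ copies of $Q_5$.
- The number $h-6-3e$ of remaining voters is even and nonnegative. Give half of them $Q_5$ and half its reverse.

If $\varphi$ swaps the voters within the two chosen pairs, then $(\varphi,\psi,-1)\in U$ fixes $p$. A resolute $U$-symmetric rule must therefore select an order $q$ with $q^*=q$. We show that no such order is a ranked-pairs ranking or a Kemeny ranking.

Direct counting gives
$$m(x,\bar x)=m(y,\bar y)=4+e,\qquad m(\bar x,y)=m(\bar y,x)=2+e .$$
Every other pair in the core has margin $e$ in the direction of $Q_5$. Every pair not contained in the core has margin $6+3e$ in the direction common to $Q_1,\dots,Q_5$. These last arcs lie on no cycle of positive margins, and they can all be respected whatever the order of the core.

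*Ranked pairs.* Both arcs of margin $4+e$ are accepted, followed by the first listed arc of margin $2+e$. The four alternatives $x,\bar x,y,\bar y$ are then ordered as in $Q_1$ or $Q_2$. The result is not fixed by $*$.

*Kemeny.* A Kemeny ranking must maximize the sum of margins on the core. Put $e'=e$ if $o$ exists, and $e'=0$ otherwise. The core order $x\,o\,\bar x\,y\,\bar y$, with $o$ omitted if absent, has value
$$8+2e+2e'.$$

Now let $q^*=q$. On the core, $q$ puts $o$ in the middle and one member of each 2-cycle in the top half. If both $x$ and $y$ are in the top half, both arcs of margin $2+e$ are violated. The value is then at most
$$2(4+e)-2(2+e)+2e+4e'=4+2e+4e'.$$
Otherwise, the two arcs of margin $4+e$ contribute at most zero in total, and so do the pairs containing $o$. The value is then at most
$$2(2+e)+2e=4+4e.$$
Since $e,e'\in\{0,1\}$, both bounds are smaller than $8+2e+2e'$. So $q$ is not a Kemeny ranking. ∎
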